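\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\D}{\mathcal D}

\title{A short proof of Ghidelli's bound on the special directions\\ of a subset of a finite plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghidelli proved that a set of $np-r$ points of $\F^2$, where $0\le r<p$, either is covered by $n$ lines or has at least $\lceil (p+n+2-r)/(n+1)\rceil$ special directions. These are the directions in which the set is not spread as evenly as possible over the $p$ parallel lines. We give a short, self-contained proof. When the special directions are few, the R\'edei polynomial provides an integer $k_m$, and at most $k_m$ distinguished lines, for each direction $m$. We observe that the numbers $k_m-n$ are, modulo $p$, the values of a binary form of degree $p-1$. This forces $\sum_m k_m=n$, and the covering follows at once.

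\medskip\noindent
\emph{Keywords:} affine Galois plane, special directions, R\'edei polynomial, lacunary polynomials.

\noindent
\emph{MSC:} 05B25, 51E15, 11T06.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p$ be a prime. The lines of the affine plane $\F^2$ fall into $p+1$ parallel classes, or \emph{directions}, which we label by their slopes $m\in\F\cup\{\infty\}$. A direction is \emph{determined} by a set $U\subseteq\F^2$ if one of its lines contains two points of $U$. The classical result on this notion is the following.

\begin{theorem}[R\'edei--Sz\H{o}nyi]\label{thm:rs}
A non-collinear set $U\subseteq\F^2$ of at most $p$ points determines at least $\lceil(\#U+3)/2\rceil$ directions.
\end{theorem}

The case $\#U=p$ is due to R\'edei and Megyesi \cite{Redei}, and the general case to Sz\H{o}nyi \cite{Sz96,Sz99}. Larger sets determine every direction, and for them Ghidelli \cite{Ghi} introduced a finer notion.

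\begin{definition}\label{def:special}
Let $U\subseteq\F^2$. A line $\ell$ is \emph{$U$-rich} if $\#(\ell\cap U)\ge \#U/p+1$, and \emph{$U$-poor} if $\#(\ell\cap U)\le\#U/p-1$. The slope of a $U$-rich or $U$-poor line is a \emph{$U$-special} direction.
\end{definition}

The purpose of this paper is to give a simple proof of his main result \cite[Theorem~1.3]{Ghi}, whose case $n=1$ is Theorem~\ref{thm:rs}.

\begin{theorem}[Ghidelli]\label{thm:main}
Let $1\le n\le p$ and $0\le r<p$ be integers, and let $U\subseteq\F^2$ have $np-r$ points. If $U$ cannot be covered by $n$ lines, then the number of $U$-special directions is at least
\[
\left\lceil\frac{p+n+2-r}{n+1}\right\rceil .
\]
\end{theorem}

Kiss and Somlai \cite{KS} showed that the bound is attained for $n=(p-1)/2$ and $r=0$. Further results on special directions, mostly for sets or multisets whose size is divisible by the order of the plane, are in \cite{ASW,GKS,ACW}. Several alternative proofs are known when $n=1$ and $r=0$, see \cite{LS,DKM,Lev,Som}. For the whole of Theorem~\ref{thm:main} we know only of the original proof.

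That proof has an algebraic part and a combinatorial part. The algebraic part shows, by an induction on iterated partial derivatives, that a certain multiple $H$ of the R\'edei polynomial is lacunary, and then factors $H$ in each rich direction separately. The combinatorial part relates the directions to one another. It estimates numbers of pairs of points from above and below, using inclusion--exclusion and an optimization over the number of rich lines \cite[Sec.~2]{Ghi}. The range $p-r\le n$ needs a further argument \cite[Sec.~5]{Ghi}.

Our main observation is that a single coefficient of $H$ already relates the directions. In homogeneous coordinates this coefficient is a binary form of degree $p-1$, so its values at the $p+1$ directions add up to zero. The resulting congruence, Lemma~\ref{lem:outcome}(c), reduces the entire combinatorial part to the few lines of Section~\ref{sec:count}, which cover $p-r\le n$ as well. The algebraic part also becomes shorter. We read off lacunarity from the digits of $H$ in base $x^p-x$, with no partial derivatives and no induction.

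The other ingredients have earlier sources. The polynomial $H$ is a homogeneous version of the one in \cite[Sec.~3]{Ghi}, which extends constructions of R\'edei and Sz\H{o}nyi, and Proposition~\ref{prop:factor} refines a factorization used there. Proposition~\ref{prop:roots} is a variant of the result in \cite[Sec.~4.1]{Ghi}, and its proof is R\'edei's comparison of a polynomial with its derivative. Placing a special direction at infinity is Megyesi's device. Expansions in powers of $x^p-x$, and the passage to the homogeneous part of top degree, are familiar from the theory of blocking sets \cite{Bruen,Blo,BSS}. We prove everything that we use.

\section{Number of special directions}\label{sec:special}

Here we deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:outcome}, which summarizes the algebra. The lemma is proved in Sections~\ref{sec:poly} and~\ref{sec:lacunary}.

\subsection{Setup}\label{sec:setup}

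The plane is a union of $p$ lines, so we may take $n<p$. Suppose that the number $D$ of $U$-special directions is less than the bound in Theorem~\ref{thm:main}, which means that $(n+1)(D-1)\le p-r$. We have to cover $U$ by $n$ lines.

Let $\D$ be the set of $U$-special directions, or an arbitrary single direction if $D=0$, and write $\#\D=d+1$. Then $d\ge0$ and
\begin{equation}\label{eq:hyp}
(n+1)d\le p-r,\qquad\text{and in particular}\qquad nd<p .
\end{equation}
Choose the coordinates so that $\infty\in\D$. We call the $p-d$ directions outside $\D$ \emph{generic}; they all lie in $\F$. Since $n-1<\#U/p\le n$, a line with generic slope contains $n-1$ or $n$ points of $U$. These assumptions remain in force for the rest of the paper.

\begin{lemma}\label{lem:outcome}
There are integers $k_m\in\{0,\dots,n\}$, one for each direction $m$, such that:
\begin{enumerate}
\item[\textup{(a)}] $k_m=0$ if $m$ is generic;
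\item[\textup{(b)}] at most $k_m$ lines of slope $m$ contain more than $n-k_m$ points of $U$;
\item[\textup{(c)}] $\sum_m k_m\equiv n\pmod p$.
\end{enumerate}
\end{lemma}

\subsection{The key count}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a) and \eqref{eq:hyp} we have $0\le\sum_m k_m\le n(d+1)<n+p$. As $n<p$, part (c) gives
\[
\sum_m k_m=n .
\]
Call a line of slope $m$ \emph{heavy} if it contains more than $n-k_m$ points of $U$. By (b) there are at most $n$ heavy lines. Suppose that some $u\in U$ lies on none of them. The $p+1$ lines through $u$ contain every other point exactly once, so
\[
\#U+p=\sum_{\ell\ni u}\#(\ell\cap U)\le\sum_m(n-k_m)=(p+1)n-n=np .
\]
This contradicts $r<p$. Hence the heavy lines cover $U$.
\end{proof}

\section{The polynomial method}\label{sec:poly}

A \emph{form} is a homogeneous polynomial, possibly zero. For $F\in\F[x,y,z]$ and a direction $m$, define $F|_m\in\F[x]$ by
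\[
F|_m=F(x,m,1)\quad(m\in\F),\qquad F|_\infty=F(x,1,0).
\]
Put $X=x^p-xz^{p-1}$. Thus $X|_m=x^p-x$ for $m\in\F$, and $X|_\infty=x^p$.

\subsection{The homogeneous R\'edei--Sz\H{o}nyi polynomial}

The \emph{R\'edei polynomial} of a set $V\subseteq\F^2$ is
\[
R_V=\prod_{(a,b)\in V}(x-ay+bz).
\]
The lines of slope $m$ are given by the equations $am-b=t$ with $t\in\F$ (by $a=t$ if $m=\infty$). The number of points of $V$ on such a line is the multiplicity of $t$ as a root of $R_V|_m$.

\begin{definition}\label{def:H}
Divide $X^n$ by $R_U$, which is monic as a polynomial in $x$:
\[
X^n=R_US+T,\qquad \deg_xT<\#U .
\]
The \emph{R\'edei--Sz\H{o}nyi polynomial} of $U$ is $H=R_US$.
\end{definition}

Long division of one form by another, monic in $x$, preserves homogeneity. So $H$ is a form of degree $np$ in which $x^{np}$ has coefficient $1$.

\subsection{Factorization along a generic direction}

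\begin{proposition}\label{prop:factor}
If $m$ is generic, then $H|_m=(x^p-x)^n$, and there are $B_1,\dots,B_n\in\F[x,y,z]$ such that
\begin{equation}\label{eq:factor}
H=\prod_{i=1}^n\bigl(X+(y-mz)B_i\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Each line of slope $m$ has at most $n$ points of $U$. So $R_U|_m$ divides $(x^p-x)^n$, and hence divides $T|_m$, which has smaller degree. Therefore $T|_m=0$ and $H|_m=(x^p-x)^n$.

Each line of slope $m$ also has at least $n-1$ points of $U$. So we can choose disjoint subsets $V_1,\dots,V_{n-1}$ of $U$, each with exactly one point on every such line. Put $F_i=R_{V_i}$ for $i<n$, and write $H=F_1\cdots F_{n-1}F_n$. Then $F_i|_m=x^p-x$ for $i<n$, and by cancellation also for $i=n$. Thus each $F_i-X$ is a form of degree $p$ that vanishes identically for $(y,z)=(m,1)$, and so it is divisible by $y-mz$.
\end{proof}

\section{Lacunary polynomials}\label{sec:lacunary}

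We first factor the one-variable polynomials that have many roots and small digits in base $x^p-x$. We then show that $H$ has small digits, and derive Lemma~\ref{lem:outcome}.

\subsection{Lacunary polynomials with many roots}

\begin{proposition}\label{prop:roots}
Assume \eqref{eq:hyp} and $d\ge1$. Let
\begin{equation}\label{eq:shape}
f=\sum_{j=0}^n g_j\,(x^p-x)^{n-j},\qquad g_j\in\F[x],\quad g_0=1,\quad \deg g_j\le jd .
\end{equation}
If $f$ has at least $np-r$ roots in $\F$, counted with multiplicity, then $f=(x^p-x)^{n-k}L(x^p)$ for some monic $L\in\F[x]$ of degree $k\le n$.
\end{proposition}

\begin{proof}
Let $k$ be the largest index with $g_k\ne0$. Then $f=(x^p-x)^{n-k}K$, where
\[
K=\sum_{j=0}^k g_j\,(x^p-x)^{k-j}.
\]
If $k=0$ we take $L=1$, so let $k\ge1$. Since $1\le d<p$, we have $\deg(K-x^{kp})\le(k-1)p+d$, and therefore
\[
\deg K'<(k-1)p+d .
\]
Counted with multiplicity, $K$ has at least $kp-r$ roots in $\F$. At most $kd$ of them are distinct, because $K$ and $g_k$ take the same values on $\F$. Differentiation lowers each multiplicity by at most one, so by \eqref{eq:hyp} the derivative $K'$ has at least
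\[
kp-r-kd\ge(k-1)p+d
\]
roots, counted with multiplicity. Hence $K'=0$, that is, $K$ is a polynomial in $x^p$.
\end{proof}

\subsection{The digits of the R\'edei--Sz\H{o}nyi polynomial}

\begin{proposition}\label{prop:digits}
We have $H=\sum_{j=0}^nA_jX^{n-j}$ with $A_j\in\F[x,y,z]$, $A_0=1$ and $\deg_xA_j\le jd$.
\end{proposition}

\begin{proof}
Repeated division by $X$ gives the expansion $H=\sum_jA_jX^{n-j}$ in base $X$, where $A_0=1$ and $A_j$ is a form of degree $jp$ with $\deg_xA_j<p$. Since $X$ is monic in $x$, expansions in base $X$ are unique over $\F[y,z]$ and over each of its quotient rings.

Let $1\le j\le n$ and let $m$ be generic. Multiplying out \eqref{eq:factor} shows that, modulo $(y-mz)^j$, the polynomial $H$ is a multiple of $X^{n-j+1}$. By uniqueness, $(y-mz)^j$ divides $A_j$. There are $p-d$ generic directions, so $A_j$ is divisible by a form of degree $j(p-d)$ in $y$ and $z$ alone. Hence $\deg_xA_j\le jp-j(p-d)=jd$.
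\end{proof}

\subsection{The outcome and the congruence}

\begin{proof}[Proof of Lemma~\ref{lem:outcome}]
We claim that for every direction $m$ there is a monic $L_m\in\F[x]$, of some degree $k_m\le n$, such that
\begin{equation}\label{eq:Hm}
H|_m=(x^p-x)^{n-k_m}L_m(x^p).
\end{equation}
For generic $m$ we take $L_m=1$, by Proposition~\ref{prop:factor}. This gives (a).

Now let $m\in\D$, and specialize Proposition~\ref{prop:digits} at $m$. If $d=0$, then $m=\infty$ and $H|_\infty$ is a polynomial in $x^p$, so we take $k_\infty=n$. If $d\ge1$, then $H|_m$ has the shape \eqref{eq:shape}. This is immediate for $m\in\F$. For $m=\infty$ we write $x^p=(x^p-x)+x$ and expand; the coefficient of $(x^p-x)^{n-j}$ is then a linear combination of the polynomials $x^{j-i}A_i|_\infty$ with $i\le j$, whose degrees are at most $j-i+id\le jd$. Moreover $H|_m$ is a multiple of $R_U|_m$, which has $np-r$ roots in $\F$. So Proposition~\ref{prop:roots} proves the claim.

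If $t\in\F$ is not a root of $L_m$, then by \eqref{eq:Hm} its multiplicity in $H|_m$ is exactly $n-k_m$. Its multiplicity in $R_U|_m$ is therefore at most $n-k_m$. As $L_m$ has at most $k_m$ roots, this gives (b).

Finally, let $c(y,z)$ be the coefficient of $x^{np-p+1}$ in $H$. It is a form of degree $p-1$. The sum $\sum_{m\in\F}m^i$ equals $0$ for $0\le i<p-1$ and $-1$ for $i=p-1$, so
\[
c(1,0)+\sum_{m\in\F}c(m,1)=0 .
\]
On the other hand, \eqref{eq:Hm} shows that
\[
H|_m=x^{np}+(k_m-n)\,x^{np-p+1}+\text{terms of lower degree}.
\]
Hence the $p+1$ numbers $k_m-n$ add up to $0$ modulo $p$, which is (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Redei}
L.~R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern}, Birkh\"auser, Basel, 1970.

\bibitem{Sz96}
T.~Sz\H{o}nyi, On the number of directions determined by a set of points in an affine Galois plane, \emph{J. Combin. Theory Ser. A} 74 (1996) 141--146.

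\bibitem{Sz99}
T.~Sz\H{o}nyi, Around R\'edei's theorem, \emph{Discrete Math.} 208--209 (1999) 557--575.

\bibitem{Ghi}
L.~Ghidelli, On rich and poor directions determined by a subset of a finite plane, \emph{Discrete Math.} 343 (2020). Section numbers refer to the preprint arXiv:1903.03881.

\bibitem{KS}
G.~Kiss, G.~Somlai, Special directions on the finite affine plane, \emph{Des. Codes Cryptogr.} (2024); arXiv:2109.13992.

\bibitem{ASW}
S.~Adriaensen, T.~Sz\H{o}nyi, Zs.~Weiner, Multisets with few special directions and small weight codewords in Desarguesian planes, arXiv:2411.19201.

\bibitem{GKS}
L.~Ghidelli, G.~Kiss, G.~Somlai, Non-existence of sets with few special directions, arXiv:2609.21779.

\bibitem{ACW}
S.~Adriaensen, B.~Csajb\'ok, Zs.~Weiner, On equidistributed directions in finite affine planes, arXiv:2609.40023.

\bibitem{LS}
L.~Lov\'asz, A.~Schrijver, Remarks on a theorem of R\'edei, \emph{Studia Sci. Math. Hungar.} 16 (1981) 449--454.

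\bibitem{DKM}
A.~W.~M.~Dress, M.~H.~Klin, M.~Muzychuk, On $p$-configurations with few slopes in the affine plane over $\F$ and a theorem of W.~Burnside's, \emph{Bayreuth. Math. Schr.} 40 (1992) 7--19.

\bibitem{Lev}
V.~F.~Lev, Point distribution and perfect directions in $\F^2$, \emph{Unif. Distrib. Theory} 15 (2020) 93--98.

\bibitem{Som}
G.~Somlai, A new proof of R\'edei's theorem on the number of directions, \emph{Arch. Math.} (2024); arXiv:2212.12823.

\bibitem{Bruen}
A.~A.~Bruen, Polynomial multiplicities over finite fields and intersection sets, \emph{J. Combin. Theory Ser. A} 60 (1992) 19--33.

\bibitem{Blo}
A.~Blokhuis, On the size of a blocking set in $\mathrm{PG}(2,p)$, \emph{Combinatorica} 14 (1994) 111--114.

\bibitem{BSS}
A.~Blokhuis, L.~Storme, T.~Sz\H{o}nyi, Lacunary polynomials, multiple blocking sets and Baer subplanes, \emph{J. London Math. Soc.} 60 (1999) 321--332.

\end{thebibliography}

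\end{document}
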